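# The long-run law of Adam: stability for all hyperparameters, ergodicity, and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact Adam recursion on smooth, confining, nonconvex objectives. Under bounded gradient errors its iterates are bounded for all hyperparameters, without the usual condition $\beta_1^2<\beta_2$. Under nondegenerate noise it is geometrically ergodic at every learning rate. The same method proves ergodicity of Nyström's Adam diffusion for all parameters, which was left open. For $\beta_1^2<\beta_2$ we prove a large deviation principle for the invariant law of Adam as the learning rate tends to zero. With symmetric noise this law concentrates exponentially on local minimizers. It can concentrate on a non-global minimizer, even in dimension one with additive Gaussian noise.

## 1. Introduction and results

Let $f\in C^1(\mathbb R^d)$ and $g=\nabla f$. Squares, roots, quotients and $|\cdot|$ act coordinatewise, and $\|\cdot\|$ is the Euclidean norm. Positive constants $c,C$ may change from line to line. Adam [2] is the recursion

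$$
\begin{aligned}
m_k&=\beta_1m_{k-1}+(1-\beta_1)G_k,& v_k&=\beta_2v_{k-1}+(1-\beta_2)G_k^2,\\
u_k&=m_k/(\sqrt{v_k}+\varepsilon),& x_k&=x_{k-1}-\eta u_k,
\end{aligned}\tag{1}
$$

where $G_k=g(x_{k-1})+\xi_k$. Unless restricted explicitly, $\beta_1\in[0,1)$, $\beta_2\in(0,1)$ and $\eta,\varepsilon>0$ are arbitrary. Bias-corrected Adam starts from $m_0=v_0=0$ and computes its step from $m_k/(1-\beta_1^k)$ and $v_k/(1-\beta_2^k)$.

### Previous results

Nyström [1] studies the diffusion model

$$
dx=-\frac{\gamma z}{\sqrt y+\varepsilon}\,dt,\qquad dz=a(g(x)-z)\,dt+a\sigma\,dB,\qquad dy=b(g(x)^2+\sigma^2-y)\,dt.\tag{2}
$$

He proves geometric ergodicity if $b<4a$ or if $\gamma$ is small. He leaves open the remaining parameters, the stationary law of exact Adam, and concentration near minimizers. The threshold $b=4a$ comes from the energy method of [3, 4]. For a deterministic model, Huffman and Cohen [5] enlarge this range and construct periodic orbits beyond the enlarged range.

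For exact stochastic Adam, Dereich, Do and Jentzen [6] prove bounded iterates for strongly convex problems with $\beta_1^2<\beta_2$. Trapping regions for deterministic RMSProp on quadratics are obtained in [7]. Adam can diverge when the noise is large relative to the gradient [8]. Its small-step mean field was identified in [10], and [11] studies residence and escape for AdamW.

For SGD, the long-run law was determined by Azizian, Iutzeler, Malick and Mertikopoulos [9]. I know of no corresponding theorem for exact Adam, and of no earlier ergodic theorem for it on nonconvex objectives.

### Stability

**Theorem 1.** Let $g$ be Lipschitz, with $f(x)\to\infty$ and $\|g(x)\|\to\infty$ as $\|x\|\to\infty$. Run Adam from $m_0=v_0=0$, with or without bias correction, using any bounded sequence of nonnegative learning rates. If $\sup_k\|\xi_k\|<\infty$, then $\sup_k\|x_k\|<\infty$.

If $\beta_1^2<\beta_2$, it suffices that $\|\xi_k\|\le C+\kappa_1\|g(x_{k-1})\|$, where $\kappa_1=\kappa_1(d,\beta_1,\beta_2)>0$.

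### Ergodicity

From now on $G_k=\Gamma(x_{k-1},\omega_k)$, where the $\omega_k$ are i.i.d. and $\Gamma$ is measurable and continuous in $x$. Then (1) is a Markov chain $s_k=(x_k,m_k,v_k)$ with kernel $P$. Put $\xi(x)=\Gamma(x,\omega)-g(x)$. It need not be centered. We use the following hypotheses.

- **(F)** $f$ is bounded below, $g$ is Lipschitz, and $\|g(x)\|\ge c\|x\|-C$.
- **(D)** For each $R$ there is $c_R>0$ such that $\mathbb P(\Gamma(x,\omega)\in B)\ge c_R\,\mathrm{Leb}(B)$ for all $\|x\|\le R$ and all Borel $B\subset B(0,R)$.
- **(N1)** $\sup_x\mathbb Ee^{c\|\xi(x)\|}<\infty$ for some $c>0$.
- **(N2)** $\beta_1^2<\beta_2$, and $\mathbb E\|\xi(x)\|^\alpha\le C+\kappa_0\|g(x)\|^\alpha$ for some $\alpha\in(0,1]$. Here $\kappa_0=\kappa_0(f,\beta_1,\beta_2,\alpha)>0$ is fixed in Lemma 8.

Condition (N2) allows noise with infinite mean. Under (F), it also covers sufficiently large minibatches from a finite sum of functions with Lipschitz gradients.

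If $\beta_1^2<\beta_2$, Cauchy–Schwarz shows that (1) preserves the set

$$|m|\le A\sqrt v,\qquad A=(1-\beta_1)\big[(1-\beta_2)(1-\beta_1^2/\beta_2)\big]^{-1/2}.$$

On this set $\|u\|\le A':=A\sqrt d$. Under (N2) we take it as the state space. We write $\|\mu\|_V=\int V\,d|\mu|$.

**Theorem 2.** Assume (F) and (D).

(a) Under (N1) or (N2), Adam has a unique invariant law $\pi$. There are $\vartheta<1$ and a continuous function $V\ge e^{c\|x\|}$ with $\pi V<\infty$ such that
$$\|P^k(s,\cdot)-\pi\|_V\le C\vartheta^kV(s).$$
The law of bias-corrected Adam converges weakly to $\pi$.

(b) If $\sup_x\mathbb E\|\xi(x)\|^2<\infty$, then for all hyperparameters there is a unique invariant law $\pi$, and $P^k(s,\cdot)\to\pi$ in total variation for every $s$.

(c) In (b), suppose that $\beta_1^2>\beta_2$, that $\xi$ does not depend on $x$, and that $\mathbb P(\|\xi\|>t)\ge ct^{-r}$ for some $r$ and all large $t$. Then some moment of $\|x\|$ under $\pi$ is infinite.

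Thus the curve $\beta_1^2=\beta_2$ is not a stability threshold. Under polynomially tailed noise, it separates exponential from heavy stationary tails.

**Theorem 3.** Let $f$ be smooth, let $g$ be Lipschitz, and assume $x\cdot g(x)\ge c\|x\|^2-C$. For **all** $a,b,\gamma,\sigma,\varepsilon>0$, the diffusion (2) has a unique invariant law $\pi$, and it converges to $\pi$ in total variation from every initial law.

On $\mathcal S=\{\min_iy_i\ge\sigma^2/2\}$ there is a continuous weight $V$, dominating all polynomials, such that $\pi V<\infty$ and, for laws $\mu$ on $\mathcal S$,
$$\|\mu P_t-\pi\|_V+W_2(\mu P_t,\pi)^2\le Ce^{-ct}\mu V .$$
The bias-corrected diffusion, with coefficients $a_t=a/(1-e^{-at})$ and $b_t=b/(1-e^{-bt})$ and started at any positive time, converges weakly to $\pi$.

### The invariant law at small learning rate

Assume (F), (N2) and the following condition.

- **(L)** $\Gamma(\cdot,\omega)$ is Lipschitz uniformly in $\omega$, and $\|\Gamma(0,\omega)\|$ has moments of all orders.

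Freeze $x$ and compute $u_k$ from $G_k=\Gamma(x,\omega_k)$ and $m_0=v_0=0$. Set $\Phi_n(x)=-\frac1n\sum_{k=1}^nu_k$. Lemma 10 shows that the limits

$$\Phi(x)=\lim_n\mathbb E\Phi_n(x),\qquad H(x,p)=\lim_n\frac1n\log\mathbb Ee^{np\cdot\Phi_n(x)}$$

exist. The first is the Adam vector field of [10]. Define

$$\mathcal L(x,w)=\sup_p\,[p\cdot w-H(x,p)],\qquad I_T(\varphi)=\int_0^T\mathcal L(\varphi,\dot\varphi)\,dt.$$

Let $Q(x,y)$ be the infimum of $I_T(\varphi)$ over all $T\ge0$ and all Lipschitz paths from $x$ to $y$. We assume a condition of Freidlin–Wentzell type.

- **(G)** $\Phi$ has finitely many zeros $x_1^*,\dots,x_\ell^*$, and every bounded solution of $\dot x=\Phi(x)$ converges to one of them. Each $\Gamma(x_i^*,\omega)$ gives positive probability to every open orthant. All $Q_{ij}=Q(x_i^*,x_j^*)$ are finite.

The last two requirements follow from (D), but (G) does not require a density. Let $\tau_i$ be the minimum of $\sum_{j\to k}Q_{jk}$ over spanning trees on $\{1,\dots,\ell\}$ directed towards $i$.

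**Theorem 4.** Under (F), (N2), (L) and (G), invariant laws $\pi_\eta$ exist. For any choice of them, the $x$-marginals satisfy a large deviation principle (LDP) as $\eta\to0$, with good rate function
$$W(y)=\min_i\,[\tau_i+Q(x_i^*,y)]-\min_i\tau_i.$$
That is, for every Borel set $B\subset\mathbb R^d$,
$$-\inf_{B^\circ}W\le\liminf_{\eta\to0}\eta\log\pi_\eta(x\in B)\le\limsup_{\eta\to0}\eta\log\pi_\eta(x\in B)\le-\inf_{\overline B}W.$$

**Theorem 5.** Assume (F), (N2), (L) and (D). Suppose that $f$ has finitely many critical points and that each coordinate of $\xi(x)$ has a symmetric law.

(a) Condition (G) holds, the $x_i^*$ are the critical points of $f$, and every zero of $W$ is a local minimizer of $f$.

(b) Let $d=1$ and let $\xi$ not depend on $x$, so that $H(x,p)=\mathsf h(f'(x),p)$. For $r>0$ the function $\mathsf h(r,\cdot)$ has a unique positive zero $\psi(r)$. Extend $\psi$ to an odd function. Then
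$$W=U-\min U,\qquad U(x)=\int_0^x\psi(f'(t))\,dt.$$

(c) If in addition $\xi$ has density proportional to $e^{-|t|^\nu}$ with $\nu>0$, then $\psi(r)\asymp r^\nu$ as $r\to\infty$. For each $\nu\ne1$ there are double wells for which every neighborhood of the non-global minimizer has $\pi_\eta$-probability at least $1-e^{-c/\eta}$ for small $\eta$, with $c$ depending on the neighborhood.

For SGD with Gaussian noise, the analogue of $\mathsf h$ is $-pr+\sigma^2p^2/2$. Its nonzero root is linear in $r$, so the potential is a multiple of $f$ (compare [9]). Adam instead favors steep wells when $\nu>1$ and gently sloping wells when $\nu<1$.

## 2. A speed limit for all hyperparameters

When $\beta_1^2>\beta_2$, the step $u$ is not bounded over arbitrary gradient sequences. However, it can be large only if $(m,\sqrt v)$ tracks the true gradient badly. We show that it grows sublinearly in this tracking error. The tracking error is fed only linearly by the step, so the two bounds close.

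Put $\rho_0=\max(\beta_1,\sqrt{\beta_2})$. For two runs of the $(m,v)$-recursion with inputs $G_k$ and $\tilde G_k$, let $\delta_k=\|m_k-\tilde m_k\|_1+\|\sqrt{v_k}-\sqrt{\tilde v_k}\|_1$. In each coordinate, $\sqrt{v_k}$ is the Euclidean norm of $(\sqrt{\beta_2v_{k-1}},\sqrt{1-\beta_2}\,G_k)$. Therefore

$$\delta_k\le\rho_0\delta_{k-1}+2\|G_k-\tilde G_k\|_1.\tag{3}$$

We also need a scalar inequality. If $|m-g|\le R$, $0<D\le|g|+R$ and $u=m/D$, then

$$gu\ge|g|/3-2R(1+|u|).\tag{4}$$

This is immediate if $|g|<2R$. Otherwise $gm\ge g^2/2$ and $D\le3|g|/2$.

Consider one step $s\mapsto s'$ with input $G=g(x)+\xi$. We allow the more general update $x'=x-\eta\Lambda u'$, where $0\le\eta\le\bar\eta$ and $\Lambda$ is diagonal with entries in $[\sqrt{1-\beta_2},(1-\beta_1)^{-1}]$. This covers bias correction, for which the entries of $\Lambda_k$ lie between $\sqrt{1-\beta_2^k}$ and $(1-\beta_1^k)^{-1}$.

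Choose $\theta\in(0,1)$ so small that $\rho_1=\beta_1\beta_2^{-\theta/2}<1$. With $D=\sqrt v+\varepsilon$, define

$$E=\|m-g(x)\|_1+\big\|\sqrt v-|g(x)|\big\|_1,\qquad q_i=\frac{(|m_i|-2D_i)_+}{D_i^{\theta}},\qquad q=\sum_iq_i.$$

Then $|m_i|/D_i\le2+\varepsilon^{\theta-1}q_i$. Let $\tilde E=E(x,m',v')$. Apply (3) with the constant run $(\tilde m,\tilde v,\tilde G)=(g(x),g(x)^2,g(x))$, and use that $g$ is Lipschitz. This gives

$$\tilde E\le\rho_0E+2\|\xi\|_1,\qquad E'\le\tilde E+C\|u'\|.\tag{5}$$

Inequality (4) with $R=\tilde E+\varepsilon$ and Taylor's formula give

$$f(x')-f(x)\le\eta\Big[-c_*\|g(x)\|+C_*(\tilde E+\varepsilon)(1+\|u'\|)+C\|u'\|^2\Big],\tag{6}$$

where $c_*,C_*$ depend only on $d,\beta_1,\beta_2$.

**Lemma 6.** There are $K\ge1$ and $\rho<1$ such that $Z=1+E+Kq$ and $\zeta=\|\xi\|$ satisfy

$$
\begin{gathered}
Z'\le\rho Z+C(1+\zeta),\qquad\|x'-x\|\le C\eta(Z+\zeta),\\
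f(x')-f(x)\le\eta\big[-c\|g(x)\|+C(Z+\zeta)^2\big].
\end{gathered}\tag{7}
$$

*Proof.* We have $D_i'\ge\sqrt{\beta_2}\,D_i$ and $D_i'\ge\sqrt{1-\beta_2}\,|G_i|$. Hence
$$|m_i'|\le\beta_1(|m_i|-2D_i)_++CD_i'.$$
If $q_i'>0$, then $2D_i'<|m_i'|\le D_i'+\tilde E$, so $D_i'\le\tilde E$. Dividing by $(D_i')^\theta$ and summing over these coordinates gives
$$q'\le\rho_1q+C\tilde E^{1-\theta}.$$

By (5), $E'\le\tilde E+C_1(1+q')$. Fix $\rho\in(\max(\rho_0,\rho_1),1)$, and choose $K\ge1$ with $(C_1+K)\rho_1\le\rho K$. Young's inequality gives
$$Z'\le C+\tilde E+\rho Kq+C\tilde E^{1-\theta}\le C+(\rho/\rho_0)\tilde E+\rho Kq.$$
With (5), this proves the first inequality. The others follow from $\|u'\|\le CZ'$ and (6). ∎

*Proof of Theorem 1.* If the errors are bounded, then $Z_k$ is bounded by (7). So the steps are bounded, and $f$ does not increase at any step starting outside a fixed ball. Thus $f(x_k)$ is bounded above, and $x_k$ is bounded.

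If $\beta_1^2<\beta_2$, the steps are always bounded. Hence $\|g(x_{k-1-j})\|\le\|g(x_{k-1})\|+Cj$. Iterating (5) gives
$$\tilde E_k\le C+2\sqrt d\,\kappa_1(1-\rho_0)^{-1}\|g(x_{k-1})\|.$$
For small $\kappa_1$, (6) again gives descent outside a ball. ∎

## 3. Ergodicity of exact Adam

### Drift

Put $F=(1+f-\inf f)^{1/2}$. Since $\|g\|^2\le2\,\mathrm{Lip}(g)(f-\inf f)$, condition (F) implies that $F$ is Lipschitz and that $F\asymp1+\|x\|\asymp1+\|g\|$. By concavity of the square root,

$$\Delta:=F(x')-F(x)\le\frac{f(x')-f(x)}{2F(x)}.\tag{8}$$

We call a function *proper* if its sublevel sets are compact.

**Lemma 7.** Suppose a Markov step satisfies (7) for a fixed $\eta>0$. Assume that $Z\ge1$ is continuous, that $F+Z$ is proper, and that $\sup_s\mathbb E_se^{c\zeta}<\infty$. Then for small $\lambda_1>0$, sufficiently small $\lambda/\lambda_1>0$ and large $K_1$, the proper function $V=e^{\lambda F}(K_1+e^{\lambda_1Z})$ satisfies $PV\le\vartheta V+C$ with $\vartheta<1$.

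*Proof.* By (7) and (8),
$$\Delta\le\min\{C(Z+\zeta),\,-c+C(Z+\zeta)^2/F\}.$$
For $\lambda_1,\lambda$ as stated, the first bound gives
$$\mathbb Ee^{\lambda\Delta+\lambda_1Z'}\le Ce^{(1+\rho)\lambda_1Z/2}\le\tfrac12e^{\lambda_1Z}+C_2,\qquad\mathbb Ee^{\lambda\Delta}\le C_2e^{\lambda_1Z/2}.$$

Define $\delta>0$ by $e^{-\lambda c}=1-3\delta$. Choose $K_1\ge C_2/\delta$. Then choose $Z_0$ so that $K_1C_2e^{\lambda_1Z/2}\le\frac14e^{\lambda_1Z}$ for $Z\ge Z_0$. For such $Z$,
$$PV\le e^{\lambda F}\big(\delta K_1+\tfrac34e^{\lambda_1Z}\big).$$

On $\{Z\le Z_0\}$ the variables $e^{\lambda\Delta}$ are uniformly integrable. The second bound on $\Delta$ therefore gives $\mathbb Ee^{\lambda\Delta}\le1-2\delta$ when $F$ is large. In that case
$$PV\le e^{\lambda F}\big((1-\delta)K_1+\tfrac12e^{\lambda_1Z}\big).$$
The remaining states lie in a compact set, on which $PV$ is bounded. ∎

**Lemma 8.** There is $\kappa_0=\kappa_0(f,\beta_1,\beta_2,\alpha)>0$ for which (F) and (N2) imply the following. For some $\lambda,R,C>0$ and $\vartheta<1$, independent of $\eta\in(0,\bar\eta]$, the proper function
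$$V=e^{\lambda F/\eta}(1+Y),\qquad Y=\big(E/(F+R)\big)^\alpha,$$
satisfies $PV\le\vartheta V+Ce^{\lambda R/\eta}$.

*Proof.* Here $o(1)$ refers to $R\to\infty$, uniformly in the state and in $\eta$. Put
$$T=\Big(\frac{\rho_0E+2\|\xi\|_1}{F+R}\Big)^\alpha.$$
Since $\|u'\|\le A'$, (5) and (N2) give
$$Y'\le(1+o(1))T+o(1),\qquad\mathbb ET\le\rho_0^\alpha Y+C_1\kappa_0+o(1).$$
We always have $\Delta\le C_2\eta$. If $F\ge R$ and $T\le t_0$, then $\tilde E\le2t_0^{1/\alpha}F$. For small $t_0$ and large $R$, (6) and (8) then give $\Delta\le-c_2\eta$. The constants $C_1,C_2,c_2,t_0$ depend only on $f,\beta_1,\beta_2,\alpha$.

Set $B_\lambda=e^{\lambda C_2}+(e^{\lambda C_2}-e^{-\lambda c_2})/t_0$, which tends to $1$ as $\lambda\to0$. Using $1_{\{T>t_0\}}\le T/t_0$, we obtain for $F\ge R$
$$e^{-\lambda F/\eta}PV\le e^{-\lambda c_2}+(B_\lambda+o(1))\,\mathbb ET+o(1).$$
For $F<R$ the same holds with $e^{\lambda C_2}$ as the first term. Choose $\lambda$ with $B_\lambda\rho_0^\alpha<1$. Then choose $\kappa_0$ with $e^{-\lambda c_2}+B_\lambda C_1\kappa_0<1$. Finally take $R$ large. ∎

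### Minorization

If the $G_k$ are regarded as controls, (1) does not involve $f$, and its coordinates decouple.

**Lemma 9.** Under (D) there is a probability measure $\mu_*$ with the following property. For each compact set $\mathcal K$ and each sufficiently large $n$, there is $c>0$ such that $P^n(s,\cdot)\ge c\mu_*$ for all $s\in\mathcal K$.

*Proof.* Iterating (D) shows that the law of $(G_1,\dots,G_n)$ dominates a multiple of Lebesgue measure on each bounded set, uniformly over compact sets of initial states.

*Three steps give full rank.* Let $d=1$ and $s_0=0$. Then $m_3$ is a nonzero linear form in $(G_1,G_2,G_3)$, and $v_3$ is a positive definite quadratic form. The set $\{m_3=0,\,v_3=1\}$ is an ellipse along which $dm_3$ and $dv_3$ are independent.

Exactly two points of the ellipse have $G_1=0$. They have the form $\pm(0,t,-\beta_1t)$. At these points $u_1=u_3=0\ne u_2$, so $x_3$ takes opposite nonzero values. The function $x_3$ is continuous, and it is smooth where $G_1\ne0$. By the mean value theorem, its derivative along the ellipse is nonzero at some point with $G_1\ne0$. There the map $(G_1,G_2,G_3)\mapsto s_3$ has invertible derivative.

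For general $d$, use this control in every coordinate. Since $v_1>0$, the endpoint is jointly smooth in the initial state and the control nearby. The inverse function theorem with parameters and a change of variables give an open neighborhood $N$ of $0$ and a ball $B$ such that
$$P^3(s,\cdot)\ge c\,\mathrm{Leb}|_B\qquad(s\in N).$$

*Every state can be steered towards $0$.* Work in one coordinate. One input makes $m=0$. Zero inputs then keep $x$ fixed and send $v$ to $0$. When $m=0$ and $v\le1$, the two inputs $(t,-\beta_1t)$ with $|t|\le1$ restore $m=0$, keep $v\le1$, and move $x$ by
$$-\frac{\eta(1-\beta_1)t}{\sqrt{\beta_2v+(1-\beta_2)t^2}+\varepsilon}.$$
These displacements cover a fixed interval around zero. So finitely many steps reach $x=m=0$, and zero inputs then send the state to $0$.

Under zero inputs, $|m|$ and $v$ do not increase, and $x$ moves by at most $C\|m\|$ in total. Hence all zero-input orbits starting sufficiently near $0$ stay in $N$. Each state therefore has a compact neighborhood and a control sequence that places this neighborhood inside $N$ at all large times $n$. For each such $n$, the same holds for all controls in a small ball. A finite cover gives $\inf_{s\in\mathcal K}P^n(s,N)>0$ for all large $n$. Three further steps prove the lemma. ∎

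### Proof of Theorem 2

We use Harris' theorem in the form of [12]. Suppose that $V\ge1$, that $PV\le\vartheta V+C$ with $\vartheta<1$, and that $P(s,\cdot)\ge c\mu_*$ on $\{V\le M\}$ for some $M>2C/(1-\vartheta)$. Then there is a unique invariant law $\pi$, it satisfies $\pi V<\infty$, and $\|P^k(s,\cdot)-\pi\|_V\le C'\vartheta_1^kV(s)$ with $\vartheta_1<1$.

(a) Take $V$ from Lemma 7 or Lemma 8. For every $n\ge1$ we have $P^nV\le\vartheta V+C/(1-\vartheta)$. By Lemma 9, Harris' theorem applies to $P^n$ for large $n$. Since $\pi P$ is also $P^n$-invariant and $PV\le CV$, its conclusions hold for $P$.

The bias-corrected steps satisfy the same drift inequality. Their laws are therefore tight, and every weak limit point $\mu$ satisfies $\mu V\le C$. We have $\Lambda_k\to I$ uniformly, and $\Gamma$ is continuous in $x$. So convergence to $\mu$ along times $k_j$ implies convergence to $\mu P$ along $k_j+1$. Consequently, for each $n$, every limit point equals $\mu P^n$ for some limit point $\mu$. Letting $n\to\infty$ shows that it equals $\pi$.

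(b) By (7), $\mathbb E(Z')^2\le\rho Z^2+C$. For large $K_2$, the function $V=f-\inf f+K_2Z^2$ therefore satisfies
$$PV\le V-c\|g\|-Z^2+C\le V-1+C1_{\mathcal K}$$
for a compact set $\mathcal K$. By Lemma 9, the chain is irreducible and aperiodic and $\mathcal K$ is small. Such a chain has a unique invariant law and converges to it in total variation from every state [13, Theorems 11.3.4 and 13.0.1].

(c) Run the stationary chain. For large $t$ put $n=\lfloor\delta\log t\rfloor$, with $\delta>0$ so small that $\beta_2^{n/2}\ge t^{-1/4}$. With probability at least $ct^{-r}$, the state $s_0$ lies in a fixed compact set, $\|\xi_1\|>t$, and $\|\xi_k\|\le\sqrt t$ for $2\le k\le n$.

Suppose that on this event $\max_{k\le n}\|x_k\|\le\sqrt t$. In the coordinate where $|\xi_1|$ is largest,
$$|m_n|\ge c\beta_1^n\|\xi_1\|-C\sqrt t,\qquad\sqrt{v_n}+\varepsilon\le C\beta_2^{n/2}\|\xi_1\|+C\sqrt t.$$
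Hence $\|u_n\|\ge c(\beta_1/\sqrt{\beta_2})^n$. In either case $\max_{k\le n}\|x_k\|\ge t^{\delta'}$ for a fixed $\delta'>0$. A union bound gives $(n+1)\,\pi(\|x\|\ge t^{\delta'})\ge ct^{-r}$, which proves the claim. ∎

## 4. The diffusion: proof of Theorem 3

We use three facts from [1], none of which restricts the parameters.

1. Equation (2) is globally well posed. Every trajectory lies in $\mathcal S$ from time $(\log2)/b$ on, and $\mathcal S$ is invariant (Proposition 3.2).
2. For each compact subset of $\mathcal S$ and each sufficiently large time, the transition laws from that set dominate a common nonzero measure (Proposition 6.1).
3. If $P_t(s,\cdot)\to\pi$ uniformly on compact sets, and the bias-corrected laws are tight, then those laws converge weakly to $\pi$ (Lemma B.3 and Theorem B.4).

The hypotheses imply (F). We verify (7) for the time-one chain on $\mathcal S$.

Let $dN=-aN\,dt+a\sigma\,dB$ with $N_0=0$. The variable $\zeta=\sup_{t\le1}\|N_t\|$ has Gaussian tails. Put $m=z-N$, so that $\dot m=a(g-m)$. Set $D=\sqrt y+\varepsilon$ and $h=\sqrt{g^2+\sigma^2}$. Choose $\theta\in(0,1)$ with $\theta b<a$, define $q$ as in Section 2, and let
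$$E=\|m-g\|_1+\|\sqrt y-h\|_1.$$
Then $\|\dot x\|\le C(1+q+\zeta)$. In each coordinate,
$$\dot D=\frac b2\,\frac{h^2-y}{\sqrt y}=-\frac b2\Big(1+\frac h{\sqrt y}\Big)(\sqrt y-h).$$
It follows that, for almost every $t\le1$,
$$\dot E\le-\min(a,b/2)E+C(1+q+\zeta),\qquad\dot D\ge-\tfrac b2D,$$
and
$$a|g|-2\dot D\le a|g|-\frac{bg^2}{\sqrt y}+b\sqrt y\le\Big(\frac{a^2}{4b}+b\Big)D.$$

Where $q_i>0$, we have $2D_i<|m_i|\le D_i+E$, so $D_i\le E$. There we also have
$$\frac d{dt}(|m_i|-2D_i)\le-a(|m_i|-2D_i)+CD_i.$$
On $\{q_i=0\}$ the derivative $\dot q_i$ vanishes almost everywhere. Therefore
$$\dot q\le-(a-\theta b/2)q+CE^{1-\theta}.$$

For large $K$, Young's inequality shows that $Z=1+E+Kq$ satisfies $\dot Z\le-cZ+C(1+\zeta)$. As a function of $(x,m,y)$, $Z$ is globally Lipschitz in $m$. Evaluating it at the true state $(x_t,z_t,y_t)$ therefore gives, for $t\le1$,
$$Z_t\le e^{-ct}Z_0+C(1+\zeta),\qquad\|\dot x_t\|\le C(Z_0+\zeta).\tag{9}$$
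Apply (4) to $z/D$ with $R=E+\zeta+\sigma+\varepsilon$. Together with (9), this yields
$$\frac d{dt}f(x_t)\le-\frac\gamma3\|g(x_0)\|+C(Z_0+\zeta)^2.$$
Thus (7) holds with $\eta=1$.

Lemma 7 gives $P_1V\le\vartheta V+C$, and this $V$ dominates all polynomials. By (9), $\sup_{t\le1}P_tV\le CV$, provided $\lambda/\lambda_1$ is so small that $C\lambda t+\lambda_1e^{-ct}\le\lambda_1$ on $[0,1]$.

Fact 2 and Harris' theorem now give uniqueness and the weighted estimate, as in Theorem 2(a). The Wasserstein estimate follows from $W_2(\mu,\mu')^2\le2\int\|s\|^2\,d|\mu-\mu'|$. Fact 1 and dominated convergence treat arbitrary initial laws.

The estimates above hold uniformly for deterministic coefficients $a_t\in[a,2a]$ and $b_t\in[b,2b]$, because $\theta b<a$. This gives tightness of the bias-corrected diffusion at large times, first for compactly supported laws and then, by truncation, for all laws. Fact 3 completes the proof. ∎

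## 5. Large deviations: proof of Theorem 4

The strategy combines averaging [15, Chapter 7], subsequential rate functions [17], and Puhalskii's balance equations [16]. The difficulty specific to Adam is that its memory is unbounded. We use the fact that a memory of size $M$ changes the total displacement by only $O(\eta\log M)$.

We need two general facts [14, Theorem 4.1.11, Lemmas 1.2.18 and 4.1.23]. An exponentially tight family satisfies an LDP with a good rate function if its upper and lower exponents on shrinking balls agree at every point. Every exponentially tight sequence of laws on $\mathbb R^d$ has a subsequence that satisfies such an LDP.

For two runs in the state space, coordinatewise,
$$|u-\tilde u|\le\frac{|m-\tilde m|+A|D-\tilde D|}{\tilde D}.\tag{10}$$
In particular $\|u_k-\tilde u_k\|\le C\min(1,\delta_k)$. We combine this with (3) and the bound
$$\sum_{k\ge0}\min(1,\rho_0^kM)\le C\log(e+M).\tag{11}$$

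### The frozen process

**Lemma 10.** Assume $\beta_1^2<\beta_2$ and (L).

(i) The limit $H$ exists, and $\Phi_n(x)$ satisfies an LDP with speed $n$ and rate $\mathcal L(x,\cdot)$. This rate is infinite for $\|w\|>A'$.

(ii) $H$ is continuous, and $|H(x,p)-H(x',p)|\le C\|p\|\,\|x-x'\|$.

(iii) The limit $\Phi$ exists and is Lipschitz. The only zero of $\mathcal L(x,\cdot)$ is $\Phi(x)$, and $\nabla_pH(x,0)=\Phi(x)$.

(iv) Suppose $\Gamma(x_0,\omega)$ gives positive probability to every open orthant. Then, for $x,y$ near $x_0$, we have $H(x,p)\ge c\|p\|-C$ and $Q(x,y)\le C\|x-y\|$.

*Proof.* (i) Cut the inputs into blocks of length $n$. Let $B_j$ be the copy of $\Phi_n(x)$ computed from block $j$ alone. Let $M_j=\log(e+\max\|G_k\|)$, with the maximum taken over that block. The pairs $(B_j,M_j)$ are i.i.d. By (3), (10), (11) and subadditivity of $\min(1,\cdot)$,
$$\Big\|Jn\,\Phi_{Jn}-n\sum_{j=1}^JB_j\Big\|\le C_3\sum_{j=1}^JM_j.\tag{12}$$
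The inputs have all moments. Hence $\frac1n\log\mathbb P(C_3M_1>rn)\to-\infty$ for each $r>0$.

Let $\underline\chi(w,r)$ and $\overline\chi(w,r)$ be the lower and upper limits of $\frac1n\log\mathbb P(\|\Phi_n-w\|<r)$. Fix $n$, and require $\|B_j-w\|<r$ and $C_3M_j\le rn$ in every block. An incomplete last block is negligible, since the steps are bounded. So (12) gives
$$\underline\chi(w,3r)\ge\frac1n\log\mathbb P(\|B_1-w\|<r,\ C_3M_1\le rn).$$
Taking the upper limit in $n$ yields $\underline\chi(w,3r)\ge\overline\chi(w,r)$. Since $\|\Phi_n\|\le A'$, the LDP follows.

Using two blocks with different targets gives
$$\overline\chi\big(\tfrac{w+w'}2,3r\big)\ge\tfrac12\big(\underline\chi(w,r)+\underline\chi(w',r)\big).$$
So the rate function is convex. By Varadhan's lemma, $H$ exists and is its Legendre transform. By convex duality, the rate function is $\mathcal L$.

(ii) By (3) and (10), $\Phi_n$ is bounded and Lipschitz in $x$, uniformly in $n$ and in the randomness.

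(iii) The rate function has at least one zero $w$. For any such zero, (12) gives
$$p\cdot w\le H(x,p)\le\frac1n\log\mathbb E\exp\big(np\cdot B_1+C_3\|p\|M_1\big).$$
Replace $p$ by $tp$, divide by $t$, and let $t\downarrow0$. This gives $\|w-\mathbb E\Phi_n\|\le C_3\mathbb EM_1/n\to0$. So the zero is unique and equals $\Phi(x)$. The zero set is also the subdifferential of $H(x,\cdot)$ at $0$. The Lipschitz bound passes from $\Phi_n$ to $\Phi$.

(iv) Each open orthant contains a compact set of positive probability. If all $n$ inputs lie in that set, every coordinate of every $u_k$ has the prescribed sign and modulus at least $c$. Thus $H(x_0,p)\ge c\|p\|-C$. By (ii), this persists near $x_0$ with a smaller $c$. There $\mathcal L(x,w)\le C$ for $\|w\|\le c$, and straight paths give the bound on $Q$. ∎

Under (D), part (iv) holds at every point. The triangle inequality for $Q$ then shows that $Q$ is finite everywhere.

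### Stationary paths

The kernel $P$ is Feller. Lemma 8 and the Krylov–Bogolyubov argument therefore give invariant laws. For any invariant law, iterate the drift inequality and apply it to $\min(V,N)$. Letting the time and then $N$ tend to infinity gives $\pi_\eta V\le Ce^{\lambda R/\eta}$. Thus, for $\eta\le1$,
$$\pi_\eta(F>R+r)\le Ce^{-\lambda r/\eta}.$$
The $x$-marginals are exponentially tight, and each of their moments is bounded uniformly in $\eta$.

Put $\mathcal M_k=\|m_k\|_1+\|\sqrt{v_k}\|_1$. By (3), $\mathcal M_k\le\rho_0\mathcal M_{k-1}+2\|G_k\|_1$. Iteration, stationarity and (L) bound each moment of $\mathcal M_0$ uniformly in $\eta$. Hence
$$\eta\log\pi_\eta\big(\log(e+\mathcal M_0)>\delta/\eta\big)\to-\infty\qquad(\delta>0).\tag{13}$$

Pass to any subsequence along which the $x$-marginals satisfy an LDP, and call the good rate function $W$. It suffices to show that $W$ is given by the formula in Theorem 4.

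Let $X$ be the linear interpolation of the stationary chain, with $X(k\eta)=x_k$. It belongs to the space of $A'$-Lipschitz paths on $[0,T]$, which we give the uniform metric.

**Lemma 11.** $I_T$ is lower semicontinuous. Along the subsequence, $X$ satisfies an LDP with good rate function $\mathcal J_T(\varphi)=W(\varphi(0))+I_T(\varphi)$.

*Proof.* Fix an $A'$-Lipschitz path $\varphi$. Put $h=T/J\le1$, $t_j=jh$, and $w_j=(\varphi(t_{j+1})-\varphi(t_j))/h$. Define
$$\mathcal L_r(x,w)=\min_{\|w'-w\|\le r}\mathcal L(x,w')=\sup_p\,\big[p\cdot w-H(x,p)-r\|p\|\big].$$
This function is jointly lower semicontinuous in $(r,x,w)$. For a large constant $C_4$, let
$$I^h(\varphi)=\sum_{j=0}^{J-1}h\,\mathcal L_{C_4h}(\varphi(t_j),w_j).$$
The supremum formula and Lemma 10(ii) give $I^h\le I_T$. Fatou's lemma and almost-everywhere differentiability of $\varphi$ give $\liminf_{h\to0}I^h\ge I_T$. Thus $I_T=\lim_hI^h=\sup_hI^h$, and $I_T$ is lower semicontinuous.

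Let $n=\lfloor h/\eta\rfloor$. Let $B_j$ be the copy of $\Phi_n(\varphi(t_j))$ computed from $\omega_{jn+1},\dots,\omega_{(j+1)n}$. The variables $x_0,B_0,\dots,B_{J-1}$ are independent. Put $d_j=\|X(t_j)-\varphi(t_j)\|$.

For small $\eta$, the true and frozen inputs in block $j$ differ by at most $C(d_j+h)$. By (3), (10) and (11),
$$\|x_{(j+1)n}-x_{jn}-n\eta B_j\|\le Ch(d_j+h)+C\eta\log(e+\mathcal M_{jn}).$$
Use (13) with $\delta=h^2$. Outside an event of superexponentially small probability, for small $\eta$ and all $j<J$,
$$\|X(t_{j+1})-X(t_j)-hB_j\|\le Ch(d_j+h).\tag{14}$$
Here $C$ does not depend on $h$ or $C_4$.

If $\|X-\varphi\|_\infty\le h^2$, then (14) forces $\|B_j-w_j\|\le C_4h$ for all $j$. Independence and Lemma 10(i) give
$$\limsup\eta\log\mathbb P(\|X-\varphi\|_\infty\le h^2)\le-\inf_{\|x-\varphi(0)\|\le h^2}W(x)-I^h(\varphi).$$

Conversely, suppose $d_0<h$ and $\|B_j-w_j\|<2C_4h$ for all $j$. Then (14) gives $d_{j+1}\le(1+Ch)d_j+Ch^2$, so $\|X-\varphi\|_\infty\le C_Th$. Hence
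$$\liminf\eta\log\mathbb P(\|X-\varphi\|_\infty\le C_Th)\ge-W(\varphi(0))-I^h(\varphi).$$
As $h\to0$, both bounds tend to $-\mathcal J_T(\varphi)$. Exponential tightness follows from that of $x_0$ and the Arzelà–Ascoli theorem. ∎

### Identification of the rate function

Stationarity and the contraction principle give, for every $T$,
$$W(y)=\inf\{\mathcal J_T(\varphi):\varphi(T)=y\}.\tag{15}$$
The infimum is attained when it is finite. In particular $W(y)\le W(x)+Q(x,y)$.

**Step 1: avoiding the equilibria for a long time is expensive.** Given $r,M>0$, there is $T$ such that every path with $\mathcal J_T\le M$ comes within distance less than $r$ of some $x_i^*$.

Suppose not, and take a counterexample for each $T=n^2$. By (15), it stays in the compact set $\{W\le M\}$. It has a segment of duration $n$ and action at most $M/n$. By Arzelà–Ascoli and lower semicontinuity, a subsequence of these segments converges to a bounded path of zero action on $[0,\infty)$. This path solves $\dot x=\Phi(x)$ and stays at distance at least $r$ from every $x_i^*$. That contradicts (G).

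**Step 2: reduction to the equilibria.** Write $W_i=W(x_i^*)$. If $W(y)<\infty$, apply Step 1 to a minimizer in (15). For some $t$ and $i$, Lemma 10(iv) gives
$$W(y)\ge W(\varphi(t))+Q(\varphi(t),y)\ge W_i+Q(x_i^*,y)-Cr.$$
Letting $r\to0$, we obtain
$$W(y)=\min_i\,[W_i+Q(x_i^*,y)].\tag{16}$$
Thus $\min_iW_i=0$, and every $W_i$ is finite by (G).

**Step 3: balance across cuts.** For a nonempty proper subset $S$ of $\{1,\dots,\ell\}$, put
$$\operatorname{cut}_W(S)=\min_{i\in S,\ j\notin S}(W_i+Q_{ij}).$$
We claim that
$$\operatorname{cut}_W(S)=\operatorname{cut}_W(S^c).\tag{17}$$

Let $O$ and $O'$ be the unions of the open balls of small radius $r$ around the equilibria in $S$ and in $S^c$. Call $k$ a *departure from $O$* if $x_k\in O$ and the next visit to $O\cup O'$ is in $O'$. Define departures from $O'$ symmetrically. The two kinds alternate, so their counts on any time interval differ by at most one. By stationarity, both have the same probability $p_\eta$ at time zero.

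For every $n$ we have $\mathbb P(x_0\in O,\ x_n\in O')\le np_\eta$. Apply the lower bound of Lemma 11 near an almost optimal path between the equilibria attaining $\operatorname{cut}_W(S)$. This gives
$$\liminf\eta\log p_\eta\ge-\operatorname{cut}_W(S).$$

After a departure from $O'$ at time zero, either the chain reaches $O$ by step $T/\eta$, or it avoids $O\cup O'$ at all steps $1\le k\le T/\eta$. The first event has rate at least
$$\inf\{W(x)+Q(x,y):x\in\overline{O'},\ y\in\overline O\}\ge\operatorname{cut}_W(S^c)-Cr.$$
On the second event, for small $\eta$, the path $X$ stays at distance at least $r/2$ from all equilibria. By Step 1, its rate exceeds any given number when $T$ is large.

Hence $\operatorname{cut}_W(S)\ge\operatorname{cut}_W(S^c)-Cr$. Let $r\to0$ and exchange $S$ with $S^c$ to obtain (17).

**Step 4: solving the balance equations.** Solutions of (17) in $\mathbb R^\ell$ are unique up to an additive constant. To see this, suppose that $W$ and $W'$ are solutions and that $W_i-W_i'$ attains its maximum $M$ exactly on a proper subset $S$. Then
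$$\operatorname{cut}_W(S)=\operatorname{cut}_{W'}(S)+M=\operatorname{cut}_{W'}(S^c)+M>\operatorname{cut}_W(S^c),$$
which is a contradiction.

Now consider the finite Markov chain with jump rates $e^{-Q_{ij}/\delta}$. By the Markov chain tree theorem [15, Chapter 6, Lemma 3.1], its invariant weight at $i$ is proportional to the sum, over trees directed towards $i$, of the product of the rates. This sum is $e^{-(\tau_i+o(1))/\delta}$ as $\delta\to0$. The stationary fluxes across each cut are equal in the two directions. So $(\tau_i)$ solves (17).

Therefore $W_i=\tau_i-\min_j\tau_j$, and (16) proves Theorem 4. ∎

## 6. Which minima Adam selects: proof of Theorem 5

**(a)** Fix $x$ and a coordinate. Let $G_0,G_1,\dots$ be i.i.d. copies of that coordinate of $\Gamma(x,\omega)$. Reversing time and using dominated convergence, the corresponding coordinate of $\Phi(x)$ equals
$$-\sum_{j\ge0}(1-\beta_1)\beta_1^j\;\mathbb E\,\frac{G_j}{\sqrt{(1-\beta_2)\beta_2^jG_j^2+R_j}+\varepsilon},\qquad R_j=(1-\beta_2)\sum_{l\ne j}\beta_2^lG_l^2.$$
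Given $R_j$, the fraction is an odd, strictly increasing function of $G_j$. By symmetry, each coordinate of $\Phi(x)$ has the sign of the same coordinate of $-g(x)$. (The role of symmetry is emphasized in [18].)

Thus the zeros of $\Phi$ are the critical points, and $f$ is a strict Lyapunov function for $\dot x=\Phi(x)$. By LaSalle's principle, every solution converges to a critical point. Together with (D), this gives (G).

We next show that raising $f$ from a level $r$ to a level $r'>r$ costs action at least $c(r,r')>0$. Shrinking the interval, we may assume that it contains no critical value. On the compact band $\{r\le f\le r'\}$,
$$\tfrac d{dt}H(x,tg(x))\big|_{t=0}=g(x)\cdot\Phi(x)<0.$$
Continuity, convexity and compactness give a single $t>0$ such that $H(x,tg(x))\le0$ throughout the band. There $\mathcal L(x,w)\ge t\,g(x)\cdot w$. Crossing the band upwards therefore costs at least $t(r'-r)$.

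Suppose $x_i^*$ is not a local minimizer, and let $S=\{j:f(x_j^*)\ge f(x_i^*)\}$. Points arbitrarily close to $x_i^*$ flow to lower critical points. By Lemma 10(iv), $Q_{ij}=0$ for some $j\notin S$. By (17) and the cost of climbing,
$$W_i\ge\operatorname{cut}_W(S)=\operatorname{cut}_W(S^c)>0.$$
If $x_i^*$ is a local minimizer, it is strict, because critical points are isolated. So $Q(x_i^*,y)>0$ for $y\ne x_i^*$. Formula (16) now proves (a).

**(b)** For $r>0$, the convex function $\mathsf h(r,\cdot)$ vanishes at $0$ and has negative derivative there. It tends to infinity by Lemma 10(iv). Hence $\psi$ is well defined, locally bounded, and continuous away from zero. Symmetry gives $\mathsf h(-r,-p)=\mathsf h(r,p)$.

At a noncritical point $x$, duality and $\mathcal L\ge0$ give
$$\inf_{w>0}\frac{\mathcal L(x,w)}w=\max\{p\ge0:H(x,p)\le0\}=\psi(f'(x))_+.$$
In particular $\mathcal L(x,w)\ge\psi(f'(x))_+\,w$ for all $x,w$. Integrating along paths gives $Q(x,y)\ge\int_x^y\psi(f')_+$ for $x<y$.

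For the reverse inequality, enumerate the positive rationals as $w_1,w_2,\dots$, with $w_1$ so small that $\mathcal L(\cdot,w_1)$ is bounded on $[x,y]$. Travel from $x$ to $y$, using at each position the best of the first $N$ speeds. The action is
$$\int_x^y\min_{k\le N}\frac{\mathcal L(t,w_k)}{w_k}\,dt.$$
A closed convex function on the line is continuous on its domain. So dominated convergence shows that this action tends to $\int_x^y\psi(f')_+$.

In the same way $Q(y,x)=\int_x^y\psi(f')_-$. Therefore, for all $x,y$,
$$U(x)+Q(x,y)=U(y)+Q(y,x).$$
It follows that the numbers $U(x_i^*)$ solve (17), so they differ from $W_i$ by a constant. Moreover $\min_iQ(y,x_i^*)=0$, as one sees by following the flow from $y$. By (16), $W-U$ is constant.

**(c)** Let $r\ge1$. All $n$ inputs $r+\xi_k$ lie in $[-2,-1]$ with probability at least $e^{-Cnr^\nu}$. On that event $\Phi_n\ge c$. Thus $\mathsf h(r,p)\ge cp-Cr^\nu$ for $p\ge0$, and $\psi(r)\le Cr^\nu$.

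For the lower bound, compare with the inputs
$$\tilde G_k=r+\xi_k1_{\{|\xi_k|\le r/2\}}\in[r/2,3r/2].$$
They give $\tilde u_k\ge c$ and $\tilde D_k\ge cr$. Put $\nu'=\min(\nu,1)$. By (10) and (3),
$$|u_k-\tilde u_k|\le C\min(1,\delta_k/r)\le C\sum_{j\le k}\rho_0^{\nu'(k-j)}\Big(\frac{|\xi_j|}r\Big)^{\nu'}1_{\{|\xi_j|>r/2\}}.$$
Summing over $k$ yields
$$n\Phi_n\le-cn+C_5\sum_{j\le n}(|\xi_j|/r)^\nu.$$
At $p=r^\nu/(2C_5)$ we get $\mathsf h(r,p)\le-cp+\log\mathbb Ee^{|\xi|^\nu/2}$. This is negative for large $r$. Hence $\psi(r)\ge r^\nu/(2C_5)$ for large $r$.

Finally, choose slopes $r_-,r_+>0$. Take a double well with its maximum at $0$ and its minima at $-1/r_-$ and $2/r_+$. Let $f'=r_-$ between the left minimum and $0$, and $f'=-r_+$ between $0$ and the right minimum. Interpolate $f'$ linearly to zero on very short intervals next to the three critical points, and let $f$ be a convex quadratic beyond each minimum.

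Up to arbitrarily small errors, the two wells have depths $1$ and $2$ for $f$. Their depths for $U$ are
$$\psi(r_-)/r_-\qquad\text{and}\qquad2\psi(r_+)/r_+.$$
If $\nu>1$, fix $r_+$ and take $r_-$ large. If $\nu<1$, fix $r_-$ and take $r_+$ large. In both cases the left minimum is the unique zero of $W$, while the right minimum is the global minimizer of $f$. Theorem 4 gives the asserted concentration. ∎

**Scope.** Theorems 2 and 5 use (D), which excludes purely discrete sampling noise. Theorems 1 and 4 do not need it. The LDP is proved only for $\beta_1^2<\beta_2$ and for noise with all moments. The mixing rates are not explicit.
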